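\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{ntheorem}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage{geometry}
\theoremseparator{.}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newenvironment{proof}{\noindent\textit{Proof.~}}{\hfill$\square$\bigbreak}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\LW}{\mathfrak{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
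\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hV}{\widehat{V}}

\title{Late time asymptotics and the logarithmic soft photon theorem for large solutions of the $3d$ Vlasov-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the late time behavior of the electromagnetic field for the solutions of the one species Vlasov-Maxwell system in dimension three whose momenta remain bounded. The data can be arbitrarily large, and we assume neither symmetry nor decay in time. The rescaled field converges strongly in $L^2$ to the Li\'enard-Wiechert field of a limiting momentum distribution. The radiation emitted by the plasma obeys the classical logarithmic soft photon theorem: uniformly in the direction, its potential approaches the memory term with a $1/u$ tail, whose coefficient is the one predicted by Sahoo and Sen. Since the limiting distribution is not known to have a density, the main difficulty is to prove that no Coulomb energy is lost at small scales. We do so with Morawetz estimates centered on Lipschitz truncations of the particle trajectories.
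\end{abstract}

\tableofcontents

\section{Introduction}

We study the long time dynamics of a collisionless plasma made of one species of particles, with mass and charge equal to $1$. The unknowns are a distribution function $f(t,x,v)\geq 0$, where $x,v \in \R^3$, and an electromagnetic field $F=(E,B)$. With $v^0=\sqrt{1+|v|^2}$ and $\hv=v/v^0$, they satisfy
\begin{gather}
\partial_t f+\hv\cdot\nabla_x f+(E+\hv\times B)\cdot\nabla_v f=0, \label{VM1}\\
\partial_t E=\nabla\times B-j, \qquad \partial_t B=-\nabla\times E, \qquad \nabla\cdot E=\rho, \qquad \nabla\cdot B=0, \label{VM2}
\end{gather}
where $\rho=\int f\,dv$ and $j=\int \hv f\,dv$.

\subsection{Known results for the Vlasov-Maxwell system}

The asymptotics of \eqref{VM1}--\eqref{VM2} are well understood in perturbative regimes. Glassey and Strauss \cite{GS87} treated small compactly supported data. Bigorgne \cite{B20} and Wang \cite{Wang} removed the support assumptions and obtained sharp decay estimates. Wei and Yang \cite{WY} and Bigorgne \cite{B25} allowed a large Maxwell field, the distribution function being still small. In these regimes $f$ scatters along logarithmically corrected trajectories \cite{B25,PB,Br,MPB}, and a scattering map has been constructed \cite{B23}. Some large solutions are also known to decay: the spherically symmetric ones \cite{Horst}, their perturbations \cite{Rein}, and those built from scattering data \cite{B23}.

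For general large data, Glassey and Strauss \cite{GS86} proved that a solution can be continued as long as its momentum support is bounded. Global existence was recently established in \cite{OAI}, but that work gives no information as $t\to+\infty$. Even for the Vlasov-Poisson system, the description of large solutions in \cite{Pan} is conditional on a pointwise decay rate for the field.

\subsection{The memory effect and its tail}

Physics makes a precise prediction for the large data problem. However complicated the interactions have been, the late time radiation should depend only on the outgoing momenta. Its leading term is the electromagnetic memory \cite{BG}. The next term decays as the inverse of the retarded time $u$ and comes from the Coulomb forces between the outgoing charges. This is the \emph{classical logarithmic soft photon theorem} of Laddha, Sahoo and Sen \cite{LS,SS}, see also \cite{SSS,CL}. It is derived in \cite{SSS} by iterating the equations of motion of finitely many objects, which are assumed to move apart with distinct velocities.

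For the Vlasov-Maxwell system, the memory appears in the small data theory \cite{B23}. We know of no earlier proof of the tail. Let us introduce the objects involved. For $\omega\in\Sp^2$, we write $\xi^\perp=\xi-(\xi\cdot\omega)\omega$.

\begin{Def}
The radiation potential of a solution is
$$\A(u,\omega):=\frac1{4\pi}\int_{\R^3}j^\perp(u+\omega\cdot x,x)\,dx .$$
\end{Def}

The field radiated by the plasma is $-\partial_u\A$, see \cite{Cal} and Lemma \ref{radfield} below.

\begin{Def}\label{defmu}
Let $\mu$ be a finite, compactly supported, positive measure on $\R^3_v$. It has finite energy if $\iint|v-v'|^{-1}d\mu(v) d\mu(v')<+\infty$. In that case, its Li\'enard-Wiechert field $F_\mu=(E_\mu,B_\mu)$ is
$$(E_\mu,B_\mu)(t,x):=\frac1{4\pi}\int\frac{(v^0x-tv,\ v\times x)}{\big(|x|^2-t^2+(tv^0-x\cdot v)^2\big)^{3/2}}\,d\mu(v).$$
With $\Gamma=v^0v'^0-v\cdot v'$ and $u_\omega(v)=v^0-\omega\cdot v$, its memory and tail coefficients are
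\begin{align*}
\A_\mu(\omega)&:=\frac1{4\pi}\int\frac{v^\perp}{u_\omega(v)}\,d\mu(v),\\
\mathcal C_\mu(\omega)&:=\frac1{32\pi^2}\iint\frac{u_\omega(v)-u_\omega(v')}{(\Gamma^2-1)^{3/2}}\left(\frac{v^\perp}{u_\omega(v)}-\frac{v'^\perp}{u_\omega(v')}\right)d\mu(v)d\mu(v').
\end{align*}
\end{Def}

Since $\Gamma^2-1$ is comparable to $|v-v'|^2$ on compact sets, the last integral converges absolutely. It is the symmetrized continuous version of the double sum in \cite[Section 4.3]{SSS}.

\subsection{Statement of the main result}

\begin{Def}\label{data}
An admissible initial data set consists of $0\leq f_0\in C_c^\infty(\R^3_x\times\R^3_v)$ and of smooth fields $E_0$, $B_0$, with bounded derivatives of all orders, such that $\nabla\cdot E_0=\int f_0\,dv$ and $\nabla\cdot B_0=0$. We also require that, for some $\delta>0$ and with $Q=\iint f_0\,dxdv$,
$$\Big|\nabla^k\Big(E_0-\frac{Qx}{4\pi|x|^3}\Big)\Big|+|\nabla^kB_0|\lesssim|x|^{-2-\delta-k},\qquad |x|\geq1,\quad k\in\{0,1\}.$$
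The data are prescribed at $t=1$, and $f_0$ is supported in $\{|x|\leq 1/2\}$.
\end{Def}

The last sentence is a normalization, which one can always achieve by a time translation and the scaling $(f,F)\mapsto(\lambda^2f(\lambda t,\lambda x,v),\lambda F(\lambda t,\lambda x))$. By \cite[Theorem 1.1]{OAI}, admissible data give rise to a unique global smooth solution. Our only assumption on this solution is
\begin{equation}\tag{H}\label{H}
\sup\{|v| \ : \ t\geq1,\ (x,v)\in\operatorname{supp}f(t)\}<+\infty .
\end{equation}

\begin{Th}\label{main}
Let $(f,F)$ be the solution arising from an admissible initial data set of any size, and assume \eqref{H}. There exists a compactly supported positive measure $\mu$, of mass $Q$ and finite energy, such that the following properties hold.
\begin{itemize}
\item Convergence of the momenta: as $t\to+\infty$,
\begin{equation}\label{thm1}
\int_{\R^3}f(t,x,\cdot)\,dx\rightharpoonup\mu\qquad\text{and}\qquad t\iint\Big|\hv-\frac xt\Big|^2f\,dxdv\to0 .
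\end{equation}
\item Strong convergence of the electromagnetic field: for all $0<b<1$,
\begin{equation}\label{thm2}
\lim_{t\to+\infty}\int_{|y|\leq b}\big|t^2F(t,ty)-F_\mu(1,y)\big|^2dy=0 .
\end{equation}
\item Logarithmic drift of the particles: for all $\varphi\in C^1(\R^3,\R^3)$,
\begin{equation}\label{thm3}
\begin{split}
\lim_{t\to+\infty}\frac1{\log t}\iint\varphi\Big(\frac xt\Big)&\cdot(tv-v^0x)f\,dxdv\\
&=\frac1{8\pi}\iint\frac{v^0v'^0\,\big(\varphi(\hv)-\varphi(\hv')\big)\cdot(\hv-\hv')}{(\Gamma^2-1)^{3/2}}\,d\mu(v) d\mu(v') .
\end{split}
\end{equation}
\item Logarithmic soft photon theorem: as $u\to+\infty$, uniformly in $\omega\in\Sp^2$,
\begin{equation}\label{thm4}
\A(u,\omega)=\A_\mu(\omega)+\frac{\mathcal C_\mu(\omega)}{u}+o\Big(\frac1u\Big).
\end{equation}
\end{itemize}
\end{Th}

\begin{Rq}
Assumption \eqref{H} is the Glassey-Strauss continuation condition on the whole time interval. It involves no smallness and no decay rate. It holds for the solutions of \cite{GS87,Horst,Rein}, for which the theorem is thus unconditional. We do not prove that it holds for all admissible data: the momentum bound of \cite{OAI} may grow with time. We also do not prove that $\mu$ has a density, nor the pointwise estimates of \cite{B20}. The theorem applies whether or not the solution has these two properties.
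\end{Rq}

\begin{Rq}
The coefficient $\mathcal C_\mu$ is nonzero in general. If $\mu$ is supported in $\{|v|\leq\eta\}$ and $W=\iint (v-v')\otimes(v-v')|v-v'|^{-3}d\mu d\mu$, then $32\pi^2\mathcal C_\mu(\omega)=-(W\omega)^\perp+O(\eta\operatorname{tr}W)$. Wherever $\mathcal C_\mu(\omega)\neq0$, the radiated field $-\partial_u\A(u,\omega)$ cannot be $o(u^{-2})$. Moreover, \eqref{thm3} with $\varphi(y)=y$ shows that $\iint|x-t\hv|f\,dxdv\gtrsim\log t$ for large $t$, unless $f=0$.
\end{Rq}

\begin{Rq}
Suppose that the momenta are also bounded as $t\to-\infty$. Applying the theorem to the time reversed solution, we get measures $\mu_\pm$ such that $\A=\A_{\mu_\pm}+\mathcal C_{\mu_\pm}|u|^{-1}+o(|u|^{-1})$ as $u\to\pm\infty$. This is the two-sided statement of \cite{SSS}.
\end{Rq}

\subsection{Key elements of the proof}

\subsubsection{The scaling energy and the possible loss of Coulomb energy}

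The starting point is the energy associated with the scaling vector field, from which we subtract the rest mass. This is a form of the dilation identity of \cite{GS84}, and the relativistic counterpart of the identity of Illner-Rein \cite{IR} and Perthame \cite{Per}. It bounds $t^2F(t,t\,\cdot)$ in $L^2$ and provides $\mu$. Combined with the Glassey-Strauss representation, it shows that the rescaled field converges weakly.

Weak convergence is not enough, because the tail is quadratic in the field. The plasma could keep forming thin filaments or small clumps which hold a fixed fraction of the Coulomb energy. Their stress would then contribute to $\A$ at order $1/u$ without being visible in $\mu$.

\subsubsection{Morawetz estimates along the trajectories}

We rule out this scenario in Section \ref{secMor}. Using $\mu$ and the size of the oscillations of its trajectory, we attach to each particle a radius $R$. Interactions at distance larger than $R$ are already accounted for by $\mu$. The squares of these radii have a total weight $W_T$ on $[T,2T]$, and $W_T$ is summable over dyadic $T$.

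To control shorter distances, we use a Morawetz multiplier \cite{Mor} centered on the particle, in its asymptotic rest frame, and we integrate over all particles as in interaction Morawetz estimates \cite{CKSTT}. The center must move slowly. We therefore replace the trajectory by its Lipschitz truncations, in the spirit of \cite{AF}. Gauss's law then bounds the short range energy, in time average, essentially by $(W_T\log T)^{1/2}$. The logarithm counts the available scales, and we can just afford it: since $\sum_n W_{2^n}<+\infty$, we have $\liminf_n nW_{2^n}=0$. This gives strong convergence along a sequence of times. As the scaling energy has a limit, strong convergence follows for all times, and also on null hyperplanes.

\subsubsection{The tail}

All particles have the same ratio of charge to mass, so the electric current is also the momentum density of the matter. This allows us to express $\A-\A_\mu$ through a weighted angular momentum. Its variation is an integral of the Maxwell stress, in which we can pass to the limit.

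\subsection{Structure of the paper}

Section \ref{secnot} contains the notations and the representation formula for the field. The energy estimates are proved in Section \ref{secen}. In Section \ref{secred}, we reduce the convergence of $F$ to a property of the Coulomb energy at small scales, which is established in Section \ref{secMor}. We prove \eqref{thm1}--\eqref{thm2} in Section \ref{secstrong} and \eqref{thm3}--\eqref{thm4} in Section \ref{sectail}.

\section{Notations and preliminaries}\label{secnot}

\subsection{Basic notations}

We fix a solution satisfying \eqref{H}, and $1/2\leq\beta<1$ such that $|\hv|\leq\beta$ on the support of $f$. Then $|x|\leq\beta t$ on this support. We fix $\beta<b'<b<1$, with $b'$ as close to $1$ as we wish, and we set
$$\K:=\{t\geq1,\ |x|\leq bt\}.$$
Let $0\leq\chi\leq1$ be a smooth function equal to $1$ on $\{|y|\leq b'\}$ and supported in $\{|y|<b\}$. As a spacetime function, $\chi$ stands for $\chi(x/t)$. The constants $C$ and those hidden in $\lesssim$ and $\approx$ may depend on the data, $\beta$, $b'$ and $b$.

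The Minkowski product $\langle\cdot,\cdot\rangle$ has signature $(-,+,+,+)$. Bold letters denote four-vectors, such as $\bx=(t,x)$ and $\bv=(v^0,v)$, and we sum over repeated indices. We set
$$s:=\sqrt{t^2-|x|^2},\qquad w:=\Big|\hv-\frac xt\Big|,\qquad q:=-\langle\bx,\bv\rangle-s .$$
Since $1+q/s$ is the hyperbolic cosine of the rapidity between $\bx/s$ and $\bv$, we have $q\approx tw^2$ on the support of $f$. For a positive measure $\nu$ on $\R^3$ and $\varepsilon>0$, let
$$U(\nu):=\iint\frac{d\nu(y)d\nu(y')}{|y-y'|},\qquad U_\varepsilon(\nu):=\iint_{|y-y'|\leq\varepsilon}\frac{d\nu(y)d\nu(y')}{|y-y'|}.$$

\subsection{Characteristics and hypersurfaces}

We label the particles by their initial state $z\in\R^6$ and we set $d\m=f_0(z)dz$. The characteristics are $(X(t,z),V(t,z))$, and we write
$$\bX=(t,X),\qquad \bV=(V^0,V),\qquad Y=X/t,\qquad w(t,z)=|\hV-Y| .$$
We denote by $\nu_t$ the image of $\m$ by $Y(t,\cdot)$. Its density is $t^3\rho(t,ty)$.

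Let $\psi$ be $1$-Lipschitz. A characteristic crosses the graph $\{t=\psi(x)\}$ at most once. By Liouville's theorem, the image of $\m$ by the position and momentum at the crossing time is
\begin{equation}\label{flux}
(1-\hv\cdot\nabla\psi)f(\psi(x),x,v)\,dxdv\approx f(\psi(x),x,v)\,dxdv .
\end{equation}
As the speeds are at most $\beta$, we also have
\begin{equation}\label{compar}
|t-t'|\leq|x-X(t')|\quad\Longrightarrow\quad|x-X(t)|\approx|x-X(t')| .
\end{equation}

We will use two families of graphs. The first is made of the past light cones of the points $(t,x)\in\K$, with $t\geq t_*$ and $t_*$ a large constant. Every characteristic crosses such a cone, at a retarded time $t_r\in[\kappa t,t]$, where $\kappa=(1-b)/2$.

The second is made of spacelike and null hyperplanes. For $\omega\in\{0\}\cup\Sp^2$ and $u\geq2$, let
$$\bk:=(1,\omega),\qquad u_\omega(\bx):=-\langle\bk,\bx\rangle=t-\omega\cdot x,\qquad\Pi_{u,\omega}:=\{u_\omega=u\}.$$
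Every characteristic crosses $\Pi_{u,\omega}$, at a time $t_u\approx u$. We parametrize $\Pi_{u,\omega}\cap\K$ by $y=x/t$, so that
\begin{equation}\label{param}
t=\frac u{1-\omega\cdot y},\qquad dx=\frac{t^3dy}{1-\omega\cdot y},\qquad\text{and we set}\qquad F_{u,\omega}(y):=t^2F(t,ty).
\end{equation}

\subsection{The energy-momentum tensor}

We identify $F$ with the antisymmetric tensor given by $F^{0i}=E^i$ and $F^{ij}=\epsilon_{ijk}B^k$, and we let $J=(\rho,j)$. The Maxwell tensor $\T[F]$ is symmetric and traceless. With $e=\frac12(|E|^2+|B|^2)$, its components are
$$\T[F]^{00}=e,\qquad\T[F]^{0i}=(E\times B)^i,\qquad\T[F]^{ij}=e\delta^{ij}-E^iE^j-B^iB^j .$$
We have $\T[F](\mathbf a,\mathbf a')\geq0$ for all future directed causal vectors $\mathbf a$ and $\mathbf a'$, and $\partial_\alpha\T[F]^{\alpha\sigma}=-F^{\sigma\lambda}J_\lambda$. The total tensor
$$\T^{\alpha\sigma}:=\T[F]^{\alpha\sigma}+\int v^\alpha v^\sigma f\frac{dv}{v^0}$$
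is divergence free, as is $J$.

\subsection{Representation of the electromagnetic field}

The field at $\bx$ of a unit charge moving along the line $\R\bv$ is
$$\LW(\bx,\bv)^{\alpha\sigma}:=\frac{v^\alpha x^\sigma-v^\sigma x^\alpha}{4\pi\, d(\bx,\bv)^3},\qquad d(\bx,\bv):=\big(\langle\bx,\bx\rangle+\langle\bx,\bv\rangle^2\big)^{1/2}.$$
Thus $F_\mu=\int\LW(\cdot,\bv)d\mu(v)$. Both $\LW$ and $d$ are invariant under $\bx\mapsto\bx+\lambda\bv$. For $|\hv|\leq\beta$, we have $d\approx|x-t\hv|$ and $|\LW|\lesssim d^{-2}$.

We recall the Glassey-Strauss decomposition \cite{GS86}, which is written in terms of the characteristics in \cite[Section 3]{OAI}. If $t-|x|>3/2$, then $F=F^{\mathrm{fr}}+F^T+F^S$, where
\begin{equation}\label{GS}
F^T(\bx)=\int\LW\big(\bx-\bX(t_r),\bV(t_r)\big)d\m,\qquad|F^S(\bx)|\lesssim\int\frac{(\rho|F|)(t-|x-y|,y)}{|x-y|}dy .
\end{equation}
The components $E^{\mathrm{fr}}$ and $B^{\mathrm{fr}}$ solve the homogeneous wave equation, with respective data $(E_0,\nabla\times B_0)$ and $(B_0,-\nabla\times E_0)$. The sum $F^T+F^S$ is the field of the retarded potentials of $J$. The initial boundary term is absent, since the past cone of $\bx$ does not meet the support of $f_0$.

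By Newton's theorem, the average of $y/|y|^3$ over a sphere enclosing the origin is zero. The Coulomb part of the data therefore does not contribute to Kirchhoff's formula, and
\begin{equation}\label{free}
|F^{\mathrm{fr}}(t,x)|\lesssim\frac1{t^2}\int_{|y-x|=t-1}\big(|y|^{-2-\delta}+t|y|^{-3-\delta}\big)dS(y),\qquad t-|x|\geq2 .
\end{equation}
In particular, $|F^{\mathrm{fr}}|\lesssim t^{-2-\delta}$ on $\K$.

\begin{Lem}\label{radfield}
For $u\geq2$ and $\omega\in\Sp^2$, we have
$$\lim_{r\to+\infty}r(E-E^{\mathrm{fr}})(u+r,r\omega)=-\partial_u\A(u,\omega),\qquad\limsup_{r\to+\infty}r|E^{\mathrm{fr}}|(u+r,r\omega)\lesssim u^{-1-\delta}.$$
\end{Lem}

\begin{proof}
The second estimate follows from \eqref{free}. For $u$ in a bounded set, only a compact part of the support of $J$ contributes to the retarded potentials at $(u+r,r\omega)$. These potentials and their first derivatives are then given, up to $O(r^{-2})$, by those of $(4\pi r)^{-1}\int J(u+\omega\cdot y,y)dy$. By \eqref{flux}, $\int(\rho-\omega\cdot j)(u+\omega\cdot y,y)dy=Q$ does not depend on $u$. Hence the longitudinal part of the electric field cancels at order $r^{-1}$.
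\end{proof}

For $\delta>1$, the free part is thus $o(u^{-2})$ at null infinity and does not affect the tail.

\section{Energy estimates and their immediate consequences}\label{secen}

We consider, in $\{|x|\leq t\}$, the future directed causal current
$$\Pc^\alpha:=-\T^{\alpha\sigma}x_\sigma-sJ^\alpha=-\T[F]^{\alpha\sigma}x_\sigma+\int q\,v^\alpha f\frac{dv}{v^0}.$$
The trace of $\T$ is $-\int f\,dv/v^0$ and $v^\alpha\partial_\alpha s=1+q/s$. Consequently,
\begin{equation}\label{divP}
\partial_\alpha\Pc^\alpha=-\int\frac qs\,f\frac{dv}{v^0}\approx-\int w^2f\,dv .
\end{equation}

\begin{Pro}\label{energy}
For all $t\geq1$,
\begin{equation}\label{en1}
\int_{|x|\leq bt}|F|^2dx+\int w(t,z)^2d\m\lesssim\frac1t,\qquad\qquad\int_1^{+\infty}\!\!\int w(t',z)^2d\m\,dt'\lesssim1 .
\end{equation}
Moreover, on the past cone of any point $(t,x)\in\K$ with $t\geq t_*$, we have $\int w(t_r,z)^2d\m\lesssim1/t$.
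\end{Pro}

\begin{proof}
We first bound the flux of $\Pc$ through $\{t=r\}$, where $r=|x|$. We proceed as in the exterior energy estimate of \cite{B20}. Let $L=(1,x/r)$ and let $\widetilde F$ be the difference between $F$ and the Coulomb field of charge $Q$. The flux density is $t\,\T[F](L,L)$, which is equal to $t\,\T[\widetilde F](L,L)$.

In $\{r\geq t\}$, the field $\widetilde F$ solves the vacuum equations and $\mathbf a=(2r-t,x)$ is future directed and causal. The current $-\T[\widetilde F]^{\alpha\sigma}a_\sigma$ has divergence $-2\T[\widetilde F](L,\partial_t)\leq0$. We apply the divergence theorem in $\{1\leq t\leq r\leq R-t\}$ and let $R\to+\infty$. Since $\mathbf a=tL$ on $\{t=r\}$, the flux is $\lesssim\int_{r\geq1}r|\widetilde F(1,x)|^2dx<+\infty$.

We now integrate \eqref{divP} over $\{\max(1,|x|)\leq t\leq\psi(x)\}$, where the graph of $\psi$ is a slice or a past cone. The bulk term and the flux through the graph are nonnegative, so both are bounded. It remains to use \eqref{flux}, $q\approx tw^2$ and $\Pc^0\geq(t-|x|)e+\int qf\,dv$.
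\end{proof}

We can now define the measure $\mu$. Since $|\partial_tY|=w/t$, the oscillation of $Y$ on $[T,+\infty[$ is at most
$$D_T(z):=\int_T^{+\infty}w(t,z)\frac{dt}t .$$
By \eqref{en1}, the Cauchy-Schwarz inequality and Hardy's inequality,
\begin{equation}\label{hardy}
\int D_T^2\,d\m\lesssim\frac1T,\qquad\qquad\int_1^{+\infty}\!\!\int D_T^2\,d\m\,dT\leq4\int_1^{+\infty}\!\!\int w^2d\m\,dt\lesssim1 .
\end{equation}
Hence $Y(t,z)$ has a limit $Y_\infty(z)$ for $\m$-almost every $z$. We define $V_\infty$ by $\hV_\infty=Y_\infty$, and we let $\mu$ and $\nu$ be the images of $\m$ by $V_\infty$ and $Y_\infty$. As $|V(t)-V_\infty|\lesssim w(t)+D_t$, the momenta converge in $L^2(\m)$. This proves the first half of \eqref{thm1}.

\begin{Cor}\label{coulomb}
We have $U(\nu_t)\lesssim1$ for all $t\geq1$, and $U(\nu)\lesssim1$. In particular, $\mu$ has finite energy and $F_\mu(1,\cdot)\in L^2(\R^3)$.
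\end{Cor}

\begin{proof}
The field $G(y)=t^2E(t,ty)$ is bounded in $L^2(|y|\leq b)$, and $\nu_t=\nabla\cdot(\chi G)-\nabla\chi\cdot G$. Since $L^{6/5}\subset\dot H^{-1}$, the measure $\nu_t$ is bounded in $\dot H^{-1}$, that is, $U(\nu_t)\lesssim1$. Fatou's lemma gives the bound on $U(\nu)$. Finally, $|F_\mu(1,\cdot)|\lesssim|\cdot|^{-2}*\nu$, and $|\cdot|^{-2}*|\cdot|^{-2}$ is a multiple of $|\cdot|^{-1}$.
\end{proof}

\begin{Cor}\label{density}
Let $t\geq t_*$, and let $\rho_\Sigma$ be the trace of $\rho$ on the slice of time $t$, or on the past cone of a point $(t,x)\in\K$. Then, for all $x_0\in\R^3$,
$$\int\rho_\Sigma(y)\Big(\frac1{|y-x_0|}+\frac1{|y-x_0|^2}\Big)dy\lesssim t^{-1/3}.$$
\end{Cor}

\begin{proof}
The function $f$ is bounded and $\{v:|\hv|\leq\beta,\ w\leq a\}$ has volume $\lesssim a^3$. Optimizing in $a$, we get
\begin{equation}\label{interp}
\rho\lesssim1,\qquad\qquad\rho^{5/3}\lesssim\int w^2f\,dv .
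\end{equation}
By \eqref{flux} and Proposition \ref{energy}, $\|\rho_\Sigma\|_{L^1}+\|\rho_\Sigma\|_{L^\infty}\lesssim1$ and $\|\rho_\Sigma\|_{L^2}\lesssim t^{-1/2}$. The first integral is then $\lesssim t^{-1/2}r^{1/2}+r^{-1}$ and the second one is $\lesssim r+t^{-1/2}r^{-1/2}$, for all $r>0$. We take $r=t^{1/3}$ and $r=t^{-1/3}$ respectively.
\end{proof}

\section{Reduction to the Coulomb energy at small scales}\label{secred}

\subsection{The acceleration field}

We first show that $F^S$ is negligible, with a polynomial gain.

\begin{Pro}\label{accel}
For $t$ and $u$ large, and $\omega\in\Sp^2$,
$$\|F^S(t,\cdot)\|_{L^2(|x|\leq bt)}\lesssim t^{-\frac12-\frac1{16}},\qquad\qquad\int_{\Pi_{u,\omega}\cap\K}|F^S|\,dx\lesssim u^{1-\frac1{15}}.$$
\end{Pro}

\begin{proof}
Let $N(t)=\sup_{|x|\leq bt}|F(t,x)|$. By \eqref{GS}, \eqref{free} and Corollary \ref{density}, we have $N(t)\lesssim t^{-1/3}(1+\sup_{[\kappa t,t]}N)$ for $t\geq t_*$. The last term can be absorbed for large $t$, so $N(t)\lesssim t^{-1/3}$.

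Split $\rho=\rho_1+\rho_2$ according to whether $w\leq a$ or $w>a$. Then $\rho_1\lesssim a^3$, and \eqref{interp} gives $\|\rho_1\|_{L^2}^2\lesssim a/t$. We also have $\|\rho_2\|_{L^1}\lesssim a^{-2}/t$. With $g:=\rho|F|$ and $a=t^{-2/15}$, we deduce that
\begin{equation}\label{source}
\|g(t)\|_{L^1}\lesssim a^{1/2}t^{-1}+a^{-2}t^{-4/3}\lesssim t^{-16/15},\qquad\qquad\|g(t)\|_{L^\infty}\lesssim1 .
\end{equation}

Only the values of $g$ at times in $[\kappa t,t]$ matter in \eqref{GS}. In bipolar coordinates, one computes
$$\int\frac{\delta_0(|x-y|-\sigma)}{\sigma}\,\frac{\delta_0(|x-y'|-\sigma')}{\sigma'}\,dx=\frac{2\pi}{|y-y'|}\,\mathds 1_{|\sigma-\sigma'|\leq|y-y'|\leq\sigma+\sigma'} .$$
Therefore
$$\|F^S(t)\|^2_{L^2(|x|\leq bt)}\lesssim\int_{\kappa t}^t\int g(t_1,y)\bigg(\int_{\kappa t}^t\int_{|y-y'|\geq|t_1-t_2|}\frac{g(t_2,y')}{|y-y'|}dy'dt_2\bigg)dy\,dt_1 .$$
In the parenthesis, the region $|y-y'|\leq1/t$ contributes $O(t^{-3})$. Its complement contributes at most
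$$\int_{\kappa t}^t\frac{\|g(t_2)\|_{L^1}}{\max(|t_1-t_2|,1/t)}dt_2\lesssim t^{-16/15}\log t .$$
The squared norm is then $\lesssim t^{-17/15}\log t$, which implies the first estimate.

For the second one, spherical coordinates show that, for all $a\in\R$,
$$\int_{|y|\leq Cu}\delta_0(a+\omega\cdot y-|y|)\frac{dy}{|y|}\leq2\pi Cu .$$
By Fubini's theorem, the integral of $|F^S|$ over $\Pi_{u,\omega}\cap\K$ is thus $\lesssim u\int_{u/C}^{Cu}\|g(t)\|_{L^1}dt$, and we use \eqref{source}.
\end{proof}

\subsection{The velocity field}

\begin{Pro}\label{velocity}
There exists $C_0$ such that, with $k_\varepsilon(y):=|y|^{-2}\mathds 1_{|y|\leq C_0\varepsilon}$, we have for all $0<\varepsilon<1$, $t\geq t_*$ and $|y|\leq b$,
$$t^2|F^T-F_\mu|(t,ty)\lesssim\varepsilon^{-3}t^{-1/2}+k_\varepsilon*\nu_t(y)+k_\varepsilon*\nu(y).$$
\end{Pro}

\begin{proof}
Let $\zeta$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty[$. In both $F^T$ and $F_\mu$, we split $\LW=\LW^{\mathrm{sing}}+\LW^{\mathrm{reg}}$, where $\LW^{\mathrm{sing}}=\zeta(d/(\varepsilon t))\LW$ and $t$ is the fixed observation time.

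With $\bx=(t,ty)$, we have $d(\bx-\bX(t_r),\bV(t_r))\approx|x-X(t_r)|\approx|x-X(t)|$, by \eqref{compar}. Similarly, $d(\bx,\bV_\infty)\approx|x-tY_\infty|$. The singular parts thus give the two convolutions.

For the regular parts, the invariance along $\bv$ allows us to replace $\bx-\bX(t_r)$ by $\bx-(0,X(t_r)-t_r\hV(t_r))$. This point is at distance $t_rw(t_r)$ from $\bx$. For arguments of size $O(t)$, we have $|\nabla_{\bx}\LW^{\mathrm{reg}}|\lesssim(\varepsilon t)^{-3}$ and $|\nabla_v\LW^{\mathrm{reg}}|\lesssim t(\varepsilon t)^{-3}$. As $|V(t_r)-V_\infty|\lesssim w(t_r)+D_{\kappa t}$, the difference of the regular parts is
$$\lesssim\varepsilon^{-3}t^{-2}\int\big(w(t_r,z)+D_{\kappa t}(z)\big)d\m\lesssim\varepsilon^{-3}t^{-5/2},$$
by Proposition \ref{energy} and \eqref{hardy}.
\end{proof}

From now on, we write $F_\infty:=F_\mu(1,\cdot)$. The field $F_\mu$ is homogeneous of degree $-2$.

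\begin{Cor}\label{reduc}
Let $c=\min(1/16,\delta)$. For $t$ large and $0<\varepsilon<1$,
\begin{align}
\|F_{t,0}-F_\infty\|_{L^2(|y|\leq b)}&\lesssim t^{-c}+\varepsilon^{-3}t^{-1/2}+U_{2C_0\varepsilon}(\nu_t)^{1/2}+U_{2C_0\varepsilon}(\nu)^{1/2},\label{red1}\\
\|F_{t,0}-F_\infty\|_{L^2(b'\leq|y|\leq b)}&\lesssim t^{-c}.\label{red2}
\end{align}
Moreover, $F_{u,\omega}\to F_\infty$ in $L^1(|y|\leq b)$ as $u\to+\infty$, uniformly in $\omega\in\{0\}\cup\Sp^2$.
\end{Cor}

\begin{proof}
Since $k_\varepsilon*k_\varepsilon\lesssim|y|^{-1}\mathds 1_{|y|\leq2C_0\varepsilon}$, inequality \eqref{red1} follows from \eqref{free} and Propositions \ref{accel} and \ref{velocity}. For \eqref{red2}, we fix $\varepsilon$ so small that both convolutions vanish on $\{|y|\geq b'\}$.

For the last statement, \eqref{free} and Proposition \ref{accel} show that $F^{\mathrm{fr}}$ and $F^S$ contribute $o(1)$. If $(t,x)\in\Pi_{u,\omega}$, then $|t-t_u|\leq|x-X(t_u)|$, so $|x-X(t)|\approx|x-X(t_u)|$ by \eqref{compar}. Integrating first in $x$ at fixed label, we see that $y\mapsto k_\varepsilon*\nu_{t(y)}(y)$ has $L^1$ norm $\lesssim\varepsilon$. The same is true of $k_\varepsilon*\nu$. We let $u\to+\infty$ and then $\varepsilon\to0$.
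\end{proof}

\section{No loss of Coulomb energy}\label{secMor}

This section is devoted to the central step of the proof.

\begin{Pro}\label{key}
There exist $t_n\to+\infty$ and $\eta_n\to0$ such that
$$t_n\int w(t_n,z)^2d\m\leq\eta_n\qquad\text{and}\qquad\forall\,\varepsilon>0,\quad U_\varepsilon(\nu_{t_n})\leq2U_{2\varepsilon}(\nu)+\eta_n .$$
\end{Pro}

Throughout the section, $T$ is a large power of $2$, $I=[T,2T]$ and $\Lambda=\log T$.

\subsection{The radius of a particle}

For $y\in\R^3$ and $R>0$, let
$$S(y,R):=\int\frac{d\nu(y')}{(R+|y-y'|)^3},\qquad\qquad\ell_T(y):=\inf\{R>0\ :\ S(y,R)\leq T\}.$$
Let $w^*(t,z)$ be the supremum of the averages of $w(\cdot,z)$ over the subintervals of $I$ containing $t$. It is lower semicontinuous in $t$, and $w^*\geq w$. We define, for $t\in I$,
$$R_0(z):=\ell_T(Y_\infty(z))+D_T(z)+\frac1T,\qquad R(t,z):=R_0(z)+w^*(t,z),\qquad W_T:=\int_I\int R(t,z)^2d\m\,dt .$$

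\begin{Lem}\label{summable}
The sum of $W_T$ over the powers of $2$ is finite.
\end{Lem}

\begin{proof}
We define $\ell_T$ by the same formula for all $T>0$. It is nonincreasing in $T$, and the layer cake formula gives
$$\int_0^{+\infty}\ell_T(y)^2dT=\int_0^{+\infty}2R\,S(y,R)\,dR=\int\frac{d\nu(y')}{|y-y'|}.$$
Hence $\sum_TT\int\ell_T^2\,d\nu\leq2U(\nu)$. Similarly, $\sum_TT\int D_T^2\,d\m\lesssim1$ by \eqref{hardy}. Finally, $\int_I|w^*|^2dt\lesssim\int_Iw^2dt$ by the Hardy-Littlewood inequality, and we use \eqref{en1}.
\end{proof}

The short range potential seen by the particle $z$ is
$$\Phi(t,z):=\int_{|Y(t,z')-Y(t,z)|\leq4R(t,z)}\frac{d\m(z')}{|Y(t,z')-Y(t,z)|}.$$
Consider two particles at time $t\in I$, with rescaled positions $Y$ and $Y'$. If $|Y-Y'|$ is larger than four times both radii, then $|Y_\infty-Y'_\infty|\leq2|Y-Y'|$, because $R\geq D_T$. Otherwise, the pair is counted in $\Phi(t,z)$ or in $\Phi(t,z')$. Therefore,
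\begin{equation}\label{split}
\forall\,\varepsilon>0,\qquad U_\varepsilon(\nu_t)\leq2U_{2\varepsilon}(\nu)+2\int\Phi(t,z)\,d\m .
\end{equation}

\subsection{A Morawetz estimate with a moving center}

The following lemma holds in any inertial frame. Its constants depend only on the bounds in its hypotheses.

\begin{Lem}\label{morawetz}
Let $1/T\leq R\leq\Lambda^{-2}$ and $L=C_1RT$, where $C_1\geq1$ is fixed. Let $0\leq\theta\leq1$ be a $C^1$ function supported in an interval of length $\lesssim T$, with $|\theta'|\lesssim1/T$. Let $\gamma:\R\to\R^3$ be Lipschitz, with $|\dot\gamma|\lesssim R$. Consider a smooth solution of \eqref{VM1}--\eqref{VM2}, with $0\leq f\lesssim1$ and $|v|\lesssim1$ on the support of $f$, defined near the tube
$$\mathcal T:=\{t\in\operatorname{supp}\theta,\ |x-\gamma(t)|\leq2L\}.$$
Set
$$a(t):=\int_{|x-\gamma(t)|\leq L/2}\frac{\rho(t,x)}{|x-\gamma(t)|}dx,\qquad\mathcal B:=\frac1{RT}\iint_{\mathcal T}\Big(|F|^2+\int(|\hv|^2+R^2)f\,dv\Big)dxdt .$$
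Then, if $T$ is large enough,
$$\int\theta a^2dt\lesssim\Lambda\mathcal B+\Lambda^2\int\theta|\dot\gamma|^4dt+T^{-3}.$$
\end{Lem}

\begin{proof}
For $T$ large, $2L\leq T$ and $|\dot\gamma|\leq1/\Lambda$. Let $r=|x-\gamma(t)|$ and $n=(x-\gamma(t))/r$. With $\zeta$ the cutoff of Proposition \ref{velocity}, we set
$$g(r):=(r/T)^{1/\Lambda}\zeta(r/L),\qquad\qquad H:=\nabla_x(gn)=\frac gr(\mathrm{Id}-n\otimes n)+g'\,n\otimes n .$$
We have $g\lesssim1$ everywhere and $g\gtrsim1$ on $[1/T,L]$. The vector field $\theta gn$ is continuous, compactly supported and has integrable derivatives. Testing $\partial_t\T^{0i}+\partial_j\T^{ij}=0$ against it, we get
\begin{equation}\label{morid}
\iint\theta\,H_{ij}\big(\T^{ij}-\T^{0i}\dot\gamma^j\big)dxdt=-\iint\theta'g\,\T^{0i}n_i\,dxdt .
\end{equation}
The right-hand side is $O(\mathcal B)$, because $R|\hv|\leq|\hv|^2+R^2$. So is the contribution of $\{L\leq r\leq2L\}$ to the left-hand side, since $|H|\lesssim1/L$ there.

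In $\{r\leq L\}$, we have
$$H=\frac gr\Big(\big(1-\Lambda^{-1}\big)(\mathrm{Id}-n\otimes n)+\Lambda^{-1}\mathrm{Id}\Big),\qquad\text{so that}\qquad0\leq H\leq\frac gr\,\mathrm{Id}.$$
The spatial trace of $\T[F]$ is $e$, and its trace on $n^\perp$ is $(E\cdot n)^2+(B\cdot n)^2$. As $|E\times B|\leq e$ and $|\dot\gamma|\leq1/\Lambda$, the field contributes at least
$$\frac gr\Big(\big(1-\Lambda^{-1}\big)(E\cdot n)^2+\frac e\Lambda-e|\dot\gamma|\Big)\geq\frac g{2r}(E\cdot n)^2 .$$
Completing the square, we see that the particles contribute
$$\int v^0H(\hv,\hv-\dot\gamma)f\,dv\geq-\frac14\int v^0H(\dot\gamma,\dot\gamma)f\,dv\geq-C|\dot\gamma|^2\frac\rho r .$$
In the integral of the last term, the region $L/2\leq r\leq L$ is again $O(\mathcal B)$. Thus \eqref{morid} yields
\begin{equation}\label{mor1}
\int\theta\int_{1/T\leq r\leq L}\frac{(E\cdot n)^2}r\,dxdt\lesssim\mathcal B+\int\theta|\dot\gamma|^2a\,dt .
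\end{equation}

Let $m(r)$ be the charge in the ball of center $\gamma(t)$ and radius $r$. By Gauss's law, $m(r)^2\leq4\pi r^2\int_{|x-\gamma|=r}(E\cdot n)^2dS$. Since $m$ is nondecreasing and $m(r)\lesssim r^3$, we have
$$a=\frac{m(L/2)}{L/2}+\int_0^{L/2}\frac{m(r)}{r^2}dr\leq2\int_0^L\frac{m(r)}{r^2}dr\lesssim T^{-2}+\Big(\Lambda\int_{1/T}^L\frac{m(r)^2}{r^3}dr\Big)^{1/2}.$$
Together with \eqref{mor1}, this gives $\int\theta a^2dt\lesssim\Lambda\mathcal B+\Lambda\int\theta|\dot\gamma|^2a\,dt+T^{-3}$. We conclude by Young's inequality.
\end{proof}

\subsection{Application to the truncated trajectories}

\begin{Lem}\label{average}
Let $\mathcal G$ be the set of $(t,z)$ such that $t\in I$ and $R(t,z)\leq\Lambda^{-2}/2$. Then
$$\iint_{\mathcal G}\frac{\Phi(t,z)^2}{T^2R(t,z)^2}\,d\m\,dt\lesssim\Lambda+\Lambda^2W_T .$$
\end{Lem}

\begin{proof}
\emph{Step 1: the asymptotic rest frame.} Fix a label $z$ for which $Y_\infty(z)$ exists. Let $(\tilde t,\tilde x)$ be the coordinates obtained by the Lorentz boost which sends $\bV_\infty(z)$ to $(1,0)$. This boost and its inverse are bounded uniformly in $z$. In the new frame, $f$ and the momenta are still bounded, the spacetime volume is unchanged and the norm of the field is comparable to $|F|$. The new position and velocity of a point of the phase space have norms comparable to $|x-tY_\infty(z)|$ and $|\hv-Y_\infty(z)|$.

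Let $\widetilde X(\tilde t)$ be the trajectory of $z$ in this frame. Along it, $\tilde t(t)\approx t$ is a bi-Lipschitz function of $t$, and for $t\in I$,
\begin{equation}\label{traj}
|\widetilde X|\lesssim TD_T(z),\qquad\qquad\Big|\frac{d\widetilde X}{d\tilde t}\Big|\lesssim w(t,z)+D_T(z).
\end{equation}

\emph{Step 2: truncation.} Let $R\in[R_0(z),\Lambda^{-2}]$ be a power of $2$ such that the closed set $G_R:=\{t\in I:w^*(t,z)\leq R\}$ is not empty. We define $\gamma_R$ to be equal to $\widetilde X$ on $\tilde t(G_R)$, affine on the bounded components of its complement, and constant on the two unbounded ones.

By \eqref{traj} and the definition of $w^*$, we have $|\gamma_R|\lesssim RT$ and $|\dot\gamma_R|\lesssim R$. Almost everywhere on $\tilde t(G_R)$, the derivatives of $\gamma_R$ and $\widetilde X$ coincide. For $t\in I\setminus G_R$, we have $R<R(t,z)$. Hence $\dot\gamma_R$ vanishes outside $\tilde t(I)$, and
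\begin{equation}\label{speed}
|\dot\gamma_R(\tilde t(t))|\lesssim\min\big(R,R(t,z)\big)\qquad\text{for almost every }t\in I .
\end{equation}

We apply Lemma \ref{morawetz} in the new frame to $\gamma_R$. We take $\theta=1$ on $\tilde t(I)$, with support in $\{\tilde t\approx T\}$. The constant $C_1$ is chosen in Step 3 and depends only on $\beta$. Let $a_R$ be the resulting function. For $T$ large, the tube is contained in
$$\mathcal T_R(z):=\{T/C_2\leq t\leq C_2T,\ |x/t-Y_\infty(z)|\leq C_2R\}\subset\K .$$
There, the velocities in the new frame are $\lesssim w+R$. With $h:=|F|^2+\int w^2f\,dv$, we obtain
\begin{equation}\label{aR}
\int_Ia_R(\tilde t(t))^2dt\lesssim\frac\Lambda{RT}\iint_{\mathcal T_R(z)}(h+R^2\rho)\,dxdt+\Lambda^2\int_I\min\big(R,R(t,z)\big)^4dt+T^{-3}.
\end{equation}

\emph{Step 3: comparison with $\Phi$.} Let $(t,z)\in\mathcal G$ and let $R$ be the power of $2$ in $[R(t,z),2R(t,z)[$. Then $R\in[R_0(z),\Lambda^{-2}]$ and $t\in G_R$, so $\gamma_R(\tilde t(t))$ is the true position of the particle $z$.

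Consider a particle $z'$ counted in $\Phi(t,z)$. At time $t$, it is at a distance $d\leq8RT$ from $z$. The new coordinates of the event $\bX(t,z')$ are within $Cd$ of $(\tilde t(t),\gamma_R(\tilde t(t)))$. As its speed is less than $1$, the particle $z'$ crosses the slice $\{\tilde t=\tilde t(t)\}$ within $2Cd$ of $\gamma_R(\tilde t(t))$. The charge on this slice is still the image of $\m$. With $C_1=32C$, we deduce that $\Phi(t,z)\lesssim Ta_R(\tilde t(t))$. Consequently,
\begin{equation}\label{sumR}
\frac{\Phi(t,z)^2}{T^2R(t,z)^2}\lesssim\sum_R\frac{a_R(\tilde t(t))^2}{R^2},
\end{equation}
where the sum runs over the radii of Step 2.

\emph{Step 4: summation.} We insert \eqref{aR} in \eqref{sumR} and integrate in $z$. Since $\sum_RR^{-2}\min(R,R(t,z))^4\lesssim R(t,z)^2$, the second term of \eqref{aR} contributes $O(\Lambda^2W_T)$. The third one contributes $O(1/T)$, as $R\geq1/T$.

We have $\sum_RR^{-1}\mathds 1_{|y-y'|\leq C_2R}\lesssim|y-y'|^{-1}$. By the Cauchy-Schwarz inequality for the Coulomb form and Corollary \ref{coulomb}, the term involving $R^2\rho$ thus contributes
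$$\lesssim\frac\Lambda T\int_{T/C_2}^{C_2T}\iint\frac{d\nu_t(y)d\nu(y')}{|y-y'|}dt\lesssim\Lambda .$$

The term involving $h$ contributes at most a constant times
$$\frac\Lambda T\int_{T/C_2}^{C_2T}\int_{|x|\leq bt}h(t,x)\,\mathcal N\Big(\frac xt\Big)dxdt,\qquad\mathcal N(y):=\sum_R\frac{\m(Z_R(y))}{R^3},$$
where $Z_R(y):=\{z:R_0(z)\leq R,\ |Y_\infty(z)-y|\leq C_2R\}$. We claim that $\mathcal N\lesssim T$. Let $R_1\geq1/T$ be the smallest power of $2$ such that $Z_{R_1}(y)$ contains a label $z_1$, and let $y_1=Y_\infty(z_1)$. Then $\ell_T(y_1)\leq R_1$, so
$$\mathcal N(y)\leq\sum_{R\geq R_1}\frac{\nu(\{|y'-y_1|\leq2C_2R\})}{R^3}\lesssim S(y_1,R_1)\leq T .$$
Finally, $\int_{|x|\leq bt}h\,dx\lesssim1/t$ by \eqref{en1}. This last contribution is therefore $O(\Lambda)$.
\end{proof}

\noindent\textit{Proof of Proposition \ref{key}.~}
By Corollary \ref{density}, $\Phi\lesssim T^{2/3}$. By Chebyshev's inequality, the complement of $\mathcal G$ has $dt\otimes d\m$ measure $\lesssim\Lambda^4W_T$. Using the Cauchy-Schwarz inequality and Lemma \ref{average} on $\mathcal G$, as well as $w\leq R(t,z)$, we get
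$$\frac1T\int_I\int\big(\Phi+tw^2\big)d\m\,dt\lesssim W_T^{1/2}\big(\Lambda+\Lambda^2W_T\big)^{1/2}+\Lambda^4T^{-1/3}W_T+W_T .$$
Lemma \ref{summable} and the divergence of the harmonic series provide a sequence of powers of $2$ along which $\Lambda W_T\to0$. The right-hand side tends to $0$ along this sequence. We choose in each corresponding interval $I$ a time $t_n$ at which $\int(\Phi+tw^2)d\m$ does not exceed its average, and we apply \eqref{split}.
\hfill$\square$\bigbreak

\section{Strong convergence of the electromagnetic field}\label{secstrong}

For $|y|\leq b$, $\by=(1,y)$ and $\omega\in\{0\}\cup\Sp^2$, consider the quadratic form
$$\Qc_\omega[G]:=\frac{\T[G](\bk,\by)}{1-\omega\cdot y}.$$
It is nonnegative and uniformly bounded, and $\Qc_0[G]\approx|G|^2$. By \eqref{flux} and \eqref{param}, the flux of $\chi\Pc$ through $\Pi_{u,\omega}$ is
$$\mathcal E(u,\omega):=\int_{\Pi_{u,\omega}}\chi\,\Pc^\alpha\partial_\alpha u_\omega\,dx=\int\chi\,\Qc_\omega[F_{u,\omega}]\,dy+\int q(t_u,z)\,d\m .$$

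The next proposition contains \eqref{thm2} and the second half of \eqref{thm1}. They correspond to $\omega=0$, since $b'<1$ is arbitrary.

\begin{Pro}\label{strong}
As $u\to+\infty$, uniformly in $\omega\in\{0\}\cup\Sp^2$,
$$\int\chi\,\Qc_\omega[F_{u,\omega}-F_\infty]\,dy+\int t_u\,w(t_u,z)^2d\m\longrightarrow0 .$$
\end{Pro}

\begin{proof}
The tensor $F_\mu(\bx)$ is the exterior product of $\bx$ with another vector. It is thus purely electric in the frame where $\bx/s$ is at rest. Hence $\T[F_\mu]^{\alpha\sigma}x_\sigma$ is parallel to $\bx$. This has two consequences: $\Qc_\omega[F_\infty]$ does not depend on $\omega$, and $\T[F_\mu]^{\alpha\sigma}x_\sigma\partial_\alpha\chi=0$.

The derivative of $\chi$ is $O(1/t)$ and is supported in $\{b't\leq|x|\leq bt\}$, where $f$ vanishes. By \eqref{en1} and \eqref{red2},
$$\int|\Pc^\alpha\partial_\alpha\chi|\,dx\lesssim\int_{b't\leq|x|\leq bt}|F-F_\mu|\big(|F|+|F_\mu|\big)dx\lesssim t^{-1-c}.$$
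In view of \eqref{divP} and \eqref{en1}, the divergence of $\chi\Pc$ is integrable on $\K$. By the divergence theorem, $\mathcal E(u,\omega)$ converges as $u\to+\infty$, uniformly in $\omega$, to a limit $\mathcal E_\infty$ independent of $\omega$.

We identify this limit along the sequence of Proposition \ref{key}. Since $U(\nu)<+\infty$, we have $U_\varepsilon(\nu)\to0$ as $\varepsilon\to0$. Letting $n\to+\infty$ and then $\varepsilon\to0$ in \eqref{red1}, we get $F_{t_n,0}\to F_\infty$ in $L^2(|y|\leq b)$. As $\int q(t_n,z)d\m\to0$, we conclude that
$$\mathcal E_\infty=\int\chi\,\Qc_0[F_\infty]\,dy=\int\chi\,\Qc_\omega[F_\infty]\,dy .$$

Denoting also by $\Qc_\omega$ the associated bilinear form, we can now write
$$\int\chi\,\Qc_\omega[F_{u,\omega}-F_\infty]\,dy+\int q(t_u,z)\,d\m=\mathcal E(u,\omega)-\mathcal E_\infty-2\int\chi\,\Qc_\omega[F_{u,\omega}-F_\infty,F_\infty]\,dy .$$
The quantity $\int\chi\Qc_\omega[F_{u,\omega}-F_\infty]dy$ is bounded, because $\mathcal E$ is. For any bounded field $G$, the Cauchy-Schwarz inequality for $\Qc_\omega$ then shows that the last integral is
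$$\lesssim\|G\|_{L^\infty}\|F_{u,\omega}-F_\infty\|_{L^1(|y|\leq b)}+\|F_\infty-G\|_{L^2(|y|\leq b)}.$$
By Corollary \ref{reduc} and the density of bounded functions in $L^2$, it tends to $0$ uniformly in $\omega$.
\end{proof}

\section{The logarithmic drift and the tail}\label{sectail}

\subsection{Weighted angular momenta}

Let $\mathbb X$ be the space of $C^1$ vector fields $\Xi$ on $\{|x|<t\}$ which are homogeneous of degree $1$, vanish for $|x|\geq b't$, and satisfy $\langle\Xi(\bx),\bx\rangle=0$. We equip it with the norm of $\Xi(1,\cdot)$ in $C^1$. For $\Xi\in\mathbb X$, we set
$$M_{\Xi,\omega}(u):=\int\big\langle\Xi(\bX(t_u)),\bV(t_u)\big\rangle\,d\m,\qquad c(\Xi):=-\frac1{8\pi}\iint\frac{\langle\Xi(\bv),\bv'\rangle+\langle\Xi(\bv'),\bv\rangle}{(\Gamma^2-1)^{3/2}}\,d\mu(v)d\mu(v').$$
The numerator equals $-\langle\Xi(\bv)-\Xi(\bv'),\bv-\bv'\rangle$, so the integral converges absolutely.

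\begin{Lem}\label{stress}
For all $\Xi\in\mathbb X$, we have $\int_{\{t=1\}}\T[F_\mu]^{\alpha\sigma}\partial_\alpha\Xi_\sigma\,dx=c(\Xi)$.
\end{Lem}

\begin{proof}
Let $\LW_v=\LW(\cdot,\bv)$ and let $\T[\cdot,\cdot]$ be the symmetric bilinear form associated with $\T[\cdot]$. We have $\int|\LW_v||\LW_{v'}|(1,x)dx\lesssim|v-v'|^{-1}$, and $\mu$ has finite energy. By Fubini's theorem, it suffices to compute the integral for $\T[\LW_v,\LW_{v'}]$, with $v\neq v'$.

The field $\LW_v$ solves the Maxwell equations with source $J_v=(1,\hv)\,\delta_0(x-t\hv)$. For $t>0$, each of the two fields is smooth near the singular line of the other. Hence, in the sense of distributions,
$$\partial_\alpha\T[\LW_v,\LW_{v'}]^{\alpha\sigma}=-\frac12\Big(\LW_{v'}^{\sigma\lambda}(J_v)_\lambda+\LW_v^{\sigma\lambda}(J_{v'})_\lambda\Big).$$
The current $\T[\LW_v,\LW_{v'}]^{\alpha\sigma}\Xi_\sigma$ is homogeneous of degree $-3$, so its flux through a slice does not depend on the time. Integrating its divergence and using the homogeneity of $\Xi$ and $\LW$, we find
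$$\int_{\{t=1\}}\T[\LW_v,\LW_{v'}]^{\alpha\sigma}\partial_\alpha\Xi_\sigma\,dx=\frac12\Big(\Xi_\sigma(\bv)\LW(\bv,\bv')^{\sigma\lambda}v_\lambda+\Xi_\sigma(\bv')\LW(\bv',\bv)^{\sigma\lambda}v'_\lambda\Big).$$
To conclude, note that $4\pi(\Gamma^2-1)^{3/2}\LW(\bv,\bv')^{\sigma\lambda}v_\lambda=\Gamma v^\sigma-v'^\sigma$ and that $\langle\Xi(\bv),\bv\rangle=0$.
\end{proof}

\begin{Pro}\label{drift}
As $u\to+\infty$,
$$M_{\Xi,\omega}(\lambda u)-M_{\Xi,\omega}(u)\longrightarrow c(\Xi)\log\lambda,$$
uniformly for $\lambda\in[1,2]$, $\omega\in\{0\}\cup\Sp^2$ and $\Xi$ in a bounded subset of $\mathbb X$.
\end{Pro}

\begin{proof}
We apply the divergence theorem to $\T^{\alpha\sigma}\Xi_\sigma$ in $\Omega=\{u\leq u_\omega\leq\lambda u\}\cap\K$. With $N(u):=\int_{\Pi_{u,\omega}}\T[F](\bk,\Xi)dx$, it reads
$$M_{\Xi,\omega}(\lambda u)-M_{\Xi,\omega}(u)=N(\lambda u)-N(u)+\iint_\Omega\T[F]^{\alpha\sigma}\partial_\alpha\Xi_\sigma\,dxdt+\iint_\Omega\int v^\alpha v^\sigma\partial_\alpha\Xi_\sigma\,f\frac{dv}{v^0}dxdt .$$

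The homogeneity of $\Xi$ gives $x^\alpha\partial_\alpha\Xi_\sigma=\Xi_\sigma$, and its orthogonality to $\bx$ gives $x^\alpha\partial_\sigma\Xi_\alpha=-\Xi_\sigma$. The symmetric part of $\partial\Xi$ thus annihilates $\bx$. It follows that $|v^\alpha v^\sigma\partial_\alpha\Xi_\sigma|\lesssim w^2$, and the last term tends to $0$ by \eqref{en1}.

We have $t\approx u$ in $\Omega$. By Proposition \ref{strong} with $\omega=0$, we can replace $F$ by $F_\mu$ in the bulk term, up to $o(1)$. The integrand is then homogeneous of degree $-4$. Each ray $\{x=ty\}$ meets $\Omega$ in a time interval of the form $[t_0,\lambda t_0]$. By Lemma \ref{stress}, the integral is equal to $c(\Xi)\log\lambda$.

It remains to show that $N(\lambda u)-N(u)\to0$. By \eqref{param},
$$N(u)=\int\frac{\T[F_{u,\omega}](\bk,\Xi(\by))}{1-\omega\cdot y}\,dy .$$
The vectors $C\by\pm\Xi(\by)$ are future directed and causal for $C$ large, and $\chi=1$ on the support of $\Xi$. Hence $|\T[G](\bk,\Xi(\by))|\lesssim\chi\Qc_\omega[G]$ for all $G$. By polarization, $N(u)$ differs from the same integral computed with $F_\infty$ by at most a constant times
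$$\Big(\int\chi\Qc_\omega[F_{u,\omega}-F_\infty]dy\Big)^{1/2}\Big(\int\chi\Qc_\omega[F_{u,\omega}+F_\infty]dy\Big)^{1/2}.$$
This tends to $0$ uniformly, by Proposition \ref{strong}.
\end{proof}

Let $\chi_0$ be a smooth function equal to $1$ on $\{|y|\leq\beta\}$ and supported in $\{|y|<b'\}$. To prove \eqref{thm3}, we take $\omega=0$ and
$$\Xi=(\chi_0\varphi^i)(x/t)\,\big(t\partial_i+x^i\partial_t\big)\in\mathbb X .$$
Then $M_{\Xi,0}(t)=\iint\varphi(x/t)\cdot(tv-v^0x)f\,dxdv$. On the support of $\mu\otimes\mu$, we have $\langle\Xi(\bv),\bv'\rangle=v^0v'^0\varphi(\hv)\cdot(\hv'-\hv)$, so that $c(\Xi)$ is the right-hand side of \eqref{thm3}. Summing Proposition \ref{drift} over dyadic times, we get $M_{\Xi,0}(t)=c(\Xi)\log t+o(\log t)$.

\subsection{Proof of the soft photon theorem}

Let $\omega\in\Sp^2$ and let $\xi$ be a unit vector orthogonal to $\omega$. All the estimates below are uniform in $\omega$ and $\xi$. Consider the function, homogeneous of degree $0$, and the generator of null rotations
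$$g(\bx):=\frac{\xi\cdot x}{u_\omega(\bx)},\qquad\qquad Z(\bx):=u_\omega(\bx)\,(0,\xi)+(\xi\cdot x)\,\bk .$$
They are related by
\begin{equation}\label{Zg}
\langle Z(\bx),\bx'\rangle=u_\omega(\bx)u_\omega(\bx')\big(g(\bx')-g(\bx)\big).
\end{equation}
By \eqref{flux},
$$4\pi\,\xi\cdot\A(u,\omega)=\int g(\bV(t_u))\,d\m=:A(u),\qquad\qquad4\pi\,\xi\cdot\A_\mu(\omega)=\int g(\bv)\,d\mu=:A_\infty .$$
We introduce
$$h(u):=\int g(\bX(t_u))\,d\m,\qquad\qquad M(u):=u\big(A(u)-h(u)\big).$$
Along a characteristic, $\frac d{du}\,\xi\cdot X(t_u)=g(\bV(t_u))$. Hence $(uh)'=A$, that is, $h'=M/u^2$. Moreover, $h(u)\to A_\infty$ by dominated convergence. It follows that
\begin{equation}\label{exact}
u\big(A(u)-A_\infty\big)=M(u)-u\int_u^{+\infty}\frac{M(u')}{u'^2}du'=-\int_1^{+\infty}\big(M(\lambda u)-M(u)\big)\frac{d\lambda}{\lambda^2}.
\end{equation}

We now compare $M$ with the weighted angular momentum associated with
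$$\Xi(\bx):=\chi_0(x/t)\,\frac s{u_\omega(\bx)}\,Z(\bx).$$
These vector fields form a bounded subset of $\mathbb X$. By \eqref{Zg}, with all quantities evaluated at time $t_u$,
$$M(u)=\int\frac{\langle Z(\bX),\bV\rangle}{u_\omega(\bV)}\,d\m,\qquad\qquad M_{\Xi,\omega}(u)=\int\frac{\langle Z(\bX),\bV\rangle}{u_\omega(\bX/s)}\,d\m .$$
We have $|\langle Z(\bX),\bV\rangle|\lesssim t_uw$ and $|\bV-\bX/s|\lesssim w$. So $|M-M_{\Xi,\omega}|(u)\lesssim\int t_uw^2d\m$, which tends to $0$ by Proposition \ref{strong}. Iterating Proposition \ref{drift}, we find a function $\eta$, with $\eta(u)\to0$ as $u\to+\infty$, such that
$$\forall\,\lambda\geq1,\qquad\big|M(\lambda u)-M(u)-c(\Xi)\log\lambda\big|\leq\eta(u)(1+\log\lambda).$$
As $\int_1^{+\infty}\lambda^{-2}\log\lambda\,d\lambda=1$, identity \eqref{exact} gives $u(A(u)-A_\infty)\to-c(\Xi)$.

Finally, \eqref{Zg} shows that $\langle\Xi(\bv),\bv'\rangle=u_\omega(\bv')(g(\bv')-g(\bv))$ on the support of $\mu\otimes\mu$. Therefore
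$$-c(\Xi)=\frac1{8\pi}\iint\frac{\big(u_\omega(\bv)-u_\omega(\bv')\big)\big(g(\bv)-g(\bv')\big)}{(\Gamma^2-1)^{3/2}}\,d\mu(v)d\mu(v')=4\pi\,\xi\cdot\mathcal C_\mu(\omega).$$
The three vectors $\A$, $\A_\mu$ and $\mathcal C_\mu$ are orthogonal to $\omega$. This proves \eqref{thm4} and completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.}, 86, 1984.

\bibitem{BG} L. Bieri and D. Garfinkle. An electromagnetic analogue of gravitational wave memory. \emph{Class. Quantum Grav.}, 30, 2013.

\bibitem{B20} L. Bigorgne. Sharp asymptotic behavior of solutions of the $3d$ Vlasov-Maxwell system with small data. \emph{Comm. Math. Phys.}, 376, 2020. arXiv:1812.11897.

\bibitem{B23} L. Bigorgne. Scattering map for the Vlasov-Maxwell system around source-free electromagnetic fields. arXiv:2312.12214.

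\bibitem{B25} L. Bigorgne. Global existence and modified scattering for the solutions to the Vlasov-Maxwell system with a small distribution function. \emph{Anal. PDE}, 18, 2025.

\bibitem{Br} E. Breton. Modified scattering for small data solutions to the Vlasov-Maxwell system: a short proof. \emph{Asymptot. Anal.}, 148, 2026.

\bibitem{Cal} S. Calogero. Outgoing radiation from an isolated collisionless plasma. \emph{Ann. Henri Poincar\'e}, 5, 2004.

\bibitem{CL} M. Campiglia and A. Laddha. Loop corrected soft photon theorem as a Ward identity. arXiv:1903.09133.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao. Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$. \emph{Comm. Pure Appl. Math.}, 57, 2004.

\bibitem{GS84} R. Glassey and W. Strauss. Remarks on collisionless plasmas. \emph{Contemp. Math.}, 28, 1984.

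\bibitem{GS86} R. Glassey and W. Strauss. Singularity formation in a collisionless plasma could occur only at high velocities. \emph{Arch. Rational Mech. Anal.}, 92, 1986.

\bibitem{GS87} R. Glassey and W. Strauss. Absence of shocks in an initially dilute collisionless plasma. \emph{Comm. Math. Phys.}, 113, 1987.

\bibitem{Horst} E. Horst. Symmetric plasmas and their decay. \emph{Comm. Math. Phys.}, 126, 1990.

\bibitem{IR} R. Illner and G. Rein. Time decay of the solutions of the Vlasov-Poisson system in the plasma physical case. \emph{Math. Methods Appl. Sci.}, 19, 1996.

\bibitem{LS} A. Laddha and A. Sen. Logarithmic terms in the soft expansion in four dimensions. \emph{J. High Energy Phys.}, 2018.

\bibitem{MPB} G. Mattingly, S. Pankavich and J. Ben-Artzi. Sharp time decay and scattering of small data solutions to the relativistic Vlasov-Maxwell system. arXiv:2609.29013.

\bibitem{Mor} C. Morawetz. Time decay for the nonlinear Klein-Gordon equation. \emph{Proc. Roy. Soc. London Ser. A}, 306, 1968.

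\bibitem{OAI} OpenAI. Global classical solutions of the three-dimensional relativistic Vlasov-Maxwell system. Preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{Pan} S. Pankavich. Asymptotic dynamics of dispersive, collisionless plasmas. \emph{Comm. Math. Phys.}, 391, 2022.

\bibitem{PB} S. Pankavich and J. Ben-Artzi. Modified scattering of solutions to the relativistic Vlasov-Maxwell system inside the light cone. \emph{J. London Math. Soc.}, 2025.

\bibitem{Per} B. Perthame. Time decay, propagation of low moments and dispersive effects for kinetic equations. \emph{Comm. Partial Differential Equations}, 21, 1996.

\bibitem{Rein} G. Rein. Generic global solutions of the relativistic Vlasov-Maxwell system of plasma physics. \emph{Comm. Math. Phys.}, 135, 1990.

\bibitem{SSS} A. P. Saha, B. Sahoo and A. Sen. Proof of the classical soft graviton theorem in $D=4$. \emph{J. High Energy Phys.}, 2020. arXiv:1912.06413.

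\bibitem{SS} B. Sahoo and A. Sen. Classical and quantum results on logarithmic terms in the soft theorem in four dimensions. \emph{J. High Energy Phys.}, 2019.

\bibitem{Wang} X. Wang. Propagation of regularity and long time behavior of the 3D massive relativistic transport equation II: Vlasov-Maxwell system. \emph{Comm. Math. Phys.}, 389, 2022.

\bibitem{WY} D. Wei and S. Yang. On the 3D relativistic Vlasov-Maxwell system with large Maxwell field. \emph{Comm. Math. Phys.}, 383, 2021.

\end{thebibliography}

\end{document}
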